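\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\bullet$}

\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Random Walks on Locally Compact Quantum Groups]{The Ergodic Theorem for Random Walks on Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walks, locally compact quantum groups, ergodicity, concentration functions}
\subjclass[2020]{46L67 (46L53, 60B15)}

\begin{abstract}
The convolution powers of a probability on a locally compact group either tend to zero or accumulate on a compact group of probabilities. This is shown to hold for every state on every locally compact quantum group. The powers tend to zero exactly when the state is not supported on a compact quasi-subgroup, and otherwise they converge exactly when it is not supported on a non-trivial coset of one. On a compact quantum group they converge to the Haar state if and only if the state is not supported on a proper quasi-subgroup and has modulus less than one at every non-trivial group-like unitary. This extends McCarthy's ergodic theorem for finite quantum groups. For spread-out states, the concentration function problem is solved and convergence in total variation is characterised.
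\end{abstract}

\maketitle

\section*{Introduction}
Turn a dial repeatedly through independent, identically distributed angles. Its position may become uniformly distributed, or stay trapped in a finite set, or have a distribution that never settles, as when every turn is through the same irrational angle. If the dial is unrolled to a line, the mass may also escape to infinity.

\bigskip

On a locally compact group, a product $s_k\cdots s_1$ of independent $s_i\sim\nu$ has distribution $\nu^{\star k}$. The possible behaviours were classified by Kawada and It\^o \cite{KI} and Stromberg \cite{St} in the compact case, and by Mukherjea \cite{Mu} and Derriennic \cite{De} in the non-compact case:

\begin{theorem}(Ergodic Theorem for Random Walks on Locally Compact Groups)\label{classical}
Let $K$ be the closed subgroup generated by the support of a probability $\nu$. If $K$ is not compact, then $\nu^{\star k}\to0$ weak$^*$. If $K$ is compact, then $(\nu^{\star k})$ converges if and only if $\nu$ is not concentrated on a coset of a proper closed normal subgroup of $K$, and the limit is then the Haar measure of $K$ $\bullet$
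\end{theorem}

Pal \cite{Pal} found that, on a quantum group, subgroups do not account for all idempotent states, and so they must be replaced by \emph{quasi-subgroups}. McCarthy \cite{Mc} proved that a random walk on a \emph{finite} quantum group is ergodic if and only if it is supported neither on a proper quasi-subgroup nor on a cyclic coset of one. That proof rests on finite-dimensional Perron--Frobenius theory.

\bigskip

Beyond the finite case, the results of which we are aware concern either averages or special classes. Franz and Skalski \cite{FS1} treat faithful states on compact quantum groups. Kalantar, Neufang and Ruan \cite{KNR} show that the \emph{Ces\`aro means} of a non-degenerate state on a non-compact quantum group tend to zero, and Neufang, Salmi, Skalski and Spronk \cite{NSSS} study such means for contractive functionals. That the powers themselves tend to zero was proved by Kalantar for irreducible states on infinite discrete quantum groups \cite{Ka1}, and for adapted states on duals of non-discrete groups \cite{Ka2} (see also \cite{KU} and \cite[Section 7]{NSSS}). It is pointed out in \cite{Ka2} that the discrete argument does not extend to general locally compact quantum groups.

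\bigskip

The main result of this work, Theorem \ref{Erg}, is the quantum version of the whole of Theorem \ref{classical}, with no hypothesis on the quantum group or on the state. It also simplifies the finite theorem: the search for cyclic cosets is replaced by evaluation of the state at the group-like unitaries. A formula conjectured in \cite{Mc} follows.

\bigskip

The tools are Foguel's decomposition of a contraction and Weil's lemma on monothetic groups, and Hilbert space methods of this kind are classical for groups \cite{De,DL}. The difficulty is that a state need not generate a closed quantum subgroup, so there is no group in sight to which Weil's lemma applies. The key step, Proposition \ref{mass}, shows that a cluster point of the walk has mass zero or one. This allows a locally compact group to be found inside the state space.

\bigskip

Section 1 fixes the setting. Section 2 proves that the cluster points are either zero or form a compact group of states. Section 3 decides between these cases and treats irreducibility. Section 4 treats periodicity and contains the Ergodic Theorem. Section 5 gives stronger conclusions under further hypotheses: \ref{conc} on concentration functions, \ref{tv} on total variation, and \ref{fin} on a sharp finite-time test for ergodicity on finite quantum groups.

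\section{Preliminaries}

\subsection{Locally Compact Quantum Groups}
Throughout, $\G$ is a locally compact quantum group in the sense of Kustermans and Vaes \cite{KV}, and $A=C_0^u(\G)$ is its universal algebra of functions \cite{Ku}. It has a comultiplication $\Delta:A\to M(A\otimes A)$, a counit $\varepsilon$, and a reducing morphism $\Lambda$ onto $C_0(\G)\subset L^\infty(\G)$. The quantum group is compact if and only if $A$ is unital. Bounded functionals and non-degenerate homomorphisms are extended to multiplier algebras without comment.

The dual $A^*$ is a Banach algebra with unit $\varepsilon$ under $\mu\star\nu=(\mu\otimes\nu)\Delta$, and $\|\mu\star\nu\|=\|\mu\|\|\nu\|$ for positive $\mu,\nu$. It contains $C_0(\G)^*$ and $L^1(\G)$, via $\Lambda$. The states on $A$ are denoted by $M_p(\G)$. Limits in $A^*$ are weak$^*$ unless a norm is written.

\subsection{Representations}
Inner products are linear on the right. For $U\in M(A\otimes\mathcal K(H))$, $\mu\in A^*$ and $\xi,\eta\in H$, put
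$$\wh\mu(U)=(\mu\otimes\id)U\in\mathcal B(H),\qquad U_{\eta,\xi}=(\id\otimes\langle\eta,\cdot\,\xi\rangle)U\in M(A),$$
so that $\mu(U_{\eta,\xi})=\langle\eta,\wh\mu(U)\xi\rangle$. The $U_{\eta,\xi}$ are the \emph{coefficients} of $U$. A \emph{representation} is a unitary $U$ with $(\Delta\otimes\id)U=U_{13}U_{23}$. In that case $\mu\mapsto\wh\mu(U)$ is a unital contractive homomorphism. The one-dimensional representations are the \emph{group-like unitaries}: the unitaries $u\in M(A)$ with $\Delta(u)=u\otimes u$.

The following standard facts are used; see \cite[Sections 5, 6]{Ku} for the first two and \cite{Wo} for the third.
\begin{enumerate}
\item[(R1)] The coefficients of the regular representation $W\in M(A\otimes\mathcal K(L^2(\G)))$ lie in $A$ and span a dense subspace.
\item[(R2)] Let $B=C_0^u(\wh\G)$. There is a unitary $\mathbb V\in M(A\otimes B)$ such that the representations of $\G$ are exactly the $(\id\otimes\rho)\mathbb V$, for $\rho$ a non-degenerate $*$-representation of $B$. The elements $(\omega\otimes\id)\mathbb V$, $\omega\in L^1(\G)$, form a dense subspace of $B$.
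\item[(R3)] If $\G$ is compact, it has a Haar state $h$, with $\mu\star h=h=h\star\mu$ for all $\mu\in M_p(\G)$, and $h$ comes from a faithful normal state on $L^\infty(\G)$. The irreducible representations are finite-dimensional. The coefficient spaces of inequivalent ones are $h$-orthogonal, and together they span a dense subspace of $A$.
\end{enumerate}
By (R1) and compactness of the unit ball of $A^*$:
\begin{equation}\label{homeo}
\mu\mapsto\wh\mu(W)\text{ is a homeomorphism of the unit ball onto its image,}
\end{equation}
where the image has the weak operator topology. Also, for every representation $U$,
\begin{equation}\label{inj}
\Lambda(U_{\eta,\xi})=0\ \Rightarrow\ U_{\eta,\xi}=0.
\end{equation}
Indeed, write $U=(\id\otimes\rho)\mathbb V$. The hypothesis says that $\langle\eta,\rho(\cdot)\xi\rangle$ vanishes on the dense subspace in (R2), and so it vanishes on $B$.

\subsection{Random Walks and Quasi-Subgroups}
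\begin{definition}
The \emph{random walk} driven by $\nu\in M_p(\G)$ is the sequence $(\nu^{\star k})_{k\ge1}$. If $\G$ is compact, the walk is \emph{ergodic} when $\nu^{\star k}\to h$.
\end{definition}

Following Kasprzak and So{\l}tan \cite{KS}, an idempotent state $\phi$ is thought of as a \emph{compact quasi-subgroup}. It is \emph{proper} unless $\G$ is compact and $\phi=h$. Being a non-zero contractive idempotent, $\wh\phi(W)$ is a non-zero orthogonal projection.

\begin{definition}
Let $\phi$ be a compact quasi-subgroup. A state $\nu$ is \emph{supported on} $\phi$ if $\nu\star\phi=\phi$.

A \emph{coset} of $\phi$ is a state $\mu=\phi\star\mu\star\phi$ such that $\mu\star\mu'=\mu'\star\mu=\phi$ for some state $\mu'$. It is \emph{non-trivial} if $\mu\neq\phi$. A state $\nu$ is \emph{supported on the coset} $\mu$ if $\nu\star\phi=\mu$.
\end{definition}

Classically $\phi$ is the Haar measure of a compact subgroup $K$, its cosets are the uniform measures on the sets $gK=Kg$, and ``supported'' has its usual meaning. A contraction and its adjoint have the same fixed vectors, so by (\ref{homeo}) the conditions $\nu\star\phi=\phi$ and $\phi\star\nu=\phi$ are equivalent.

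For finite $\G$, one has $\phi=h(\cdot\,p)/h(p)$ for a projection $p$ with $\Delta(p)(1\otimes p)=p\otimes p$ \cite[Cor. 4.2]{FS2}, and in \cite{Mc} ``supported on $\phi$'' means $\nu(p)=1$. The two notions agree. If $\nu\star\phi=\phi$, then $1=(\nu\otimes\phi)(\Delta(p)(1\otimes p))=\nu(p)$. If $\nu(p)=1$, then
$$h(p)\,(\phi\star\nu)(f)=(h\otimes\nu)(\Delta(f)(p\otimes p))=(h\otimes\nu)(\Delta(fp)(1\otimes p))=h(fp).$$

\section{Stochastic Operators}

\subsection{Definition and Properties}
The \emph{stochastic operator} of $\nu\in M_p(\G)$ is $T_\nu=(\nu\otimes\id)\Delta$. For a representation $U$,
\begin{equation}\label{action}
T_\nu(U_{\eta,\xi})=U_{\wh\nu(U)^*\eta,\,\xi}.
\end{equation}
By (R1), $T_\nu$ is thus a contraction on $A$, and it can be studied through the Hilbert space contraction $\wh\nu(W)$. Two lemmas are needed. The first is a multiplicative domain argument, and the second is a known continuity property (compare \cite{RV}).

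\begin{lemma}\label{mult}
Let $\mu\in M_p(\G)$, let $U\in M(A\otimes\mathcal K(H))$ be unitary, and let $a=U_{\eta,\xi}$.
\begin{enumerate}
\item[i.] If $\|\wh\mu(U)\xi\|=\|\xi\|$, then $\mu(ba)=\mu(b)\mu(a)$ for all $b\in M(A)$.
\item[ii.] If $\|\wh\mu(U)^*\eta\|=\|\eta\|$, then $\mu(ab)=\mu(a)\mu(b)$ for all $b\in M(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be the GNS representation of $\mu$, with cyclic vector $\Omega$. The vector $(\pi\otimes\id)(U)(\Omega\otimes\xi)$ has norm $\|\xi\|$, and its orthogonal projection onto $\Omega\otimes H$ is $\Omega\otimes\wh\mu(U)\xi$. Under the hypothesis of i.\ these two vectors are therefore equal. Pairing the second leg with $\eta$ gives $\pi(a)\Omega=\mu(a)\Omega$, which proves i. For ii., apply i.\ to $U^*$ and use $(U^*)_{\xi,\eta}=a^*$.
\end{proof}

\begin{lemma}\label{strong}
If a net of states $\mu_i$ converges to a state $\mu$, and $U\in M(A\otimes\mathcal K(H))$ is unitary, then $\wh{\mu_i}(U)\to\wh\mu(U)$ and $\wh{\mu_i}(U)^*\to\wh\mu(U)^*$ strongly.
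\end{lemma}
\begin{proof}
Fix a unit vector $\xi$ and $\delta>0$. Choose $e\in A$ with $0\le e\le1$ and $\mu(1-e)<\delta^2$. Eventually $\mu_i(1-e)<\delta^2$ also. Let $q$ be the projection onto $\mathbb C\xi$, and put $y=U(e\otimes q)\in A\otimes\mathcal K(H)$. For any state $\omega$ and unit vector $\eta$, Cauchy--Schwarz gives
$$|\langle\eta,\wh\omega(U)\xi-(\omega\otimes\id)(y)\xi\rangle|=|\omega(U_{\eta,\xi}(1-e))|\le\omega(1-e)^{1/2}.$$
Approximating $y$ by finite sums of elementary tensors shows that $(\mu_i\otimes\id)y\to(\mu\otimes\id)y$ in norm. Hence $\limsup\|\wh{\mu_i}(U)\xi-\wh\mu(U)\xi\|\le2\delta$. For the adjoints, use $U^*$.
\end{proof}

\subsection{Spectral Analysis}
Two classical theorems are quoted.

\begin{theorem}(Foguel \cite{Fo})\label{Foguel}
Let $X$ be a contraction on a Hilbert space. Then
$$H_u=\{\xi:\|X^k\xi\|=\|\xi\|=\|X^{*k}\xi\|\text{ for all }k\geq1\}$$
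is a closed subspace reducing $X$, the restriction of $X$ to $H_u$ is unitary, and $X^k\to0$ weakly on $H_u^\perp$ $\bullet$
\end{theorem}

\begin{theorem}(Weil; \cite[Th. 9.1]{HR})\label{Weil}
Let $g$ be an element of a locally compact group. Either $k\mapsto g^k$ is a homeomorphism of $\mathbb Z$ onto its image, or that image has compact closure $\bullet$
\end{theorem}

Fix $\nu\in M_p(\G)$. From now on $X=\wh\nu(W)$, the subspace $H_u\subset L^2(\G)$ is that of Theorem \ref{Foguel}, and $V=X|_{H_u}$. Let $\cL_\nu$ be the set of cluster points of $(\nu^{\star k})$. It is a non-empty compact set of positive functionals of norm at most one. By Theorem \ref{Foguel}, each $\mu\in\cL_\nu$ satisfies
\begin{equation}\label{block}
\wh\mu(W)=V_\mu\oplus0\qquad\text{on }H_u\oplus H_u^\perp,
\end{equation}
where $V_\mu$ is a weak cluster point of $(V^k)_{k\ge1}$. By compactness, every weak cluster point of $(V^k)_{k\geq1}$ arises in this way.

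\begin{proposition}\label{mass}
Every non-zero $\mu\in\cL_\nu$ is a state, and $V_\mu$ is unitary.
\end{proposition}
\begin{proof}
By (\ref{homeo}) and (\ref{block}) there are $\xi,\eta\in H_u$ such that $a=W_{\eta,\xi}$ has $\mu(a)\ne0$. Since $\|X^k\xi\|=\|\xi\|$, Lemma \ref{mult} gives
$$\nu^{\star k}(a^*a)=|\nu^{\star k}(a)|^2\qquad(k\geq1).$$
By (R1), $a$ and $a^*a$ belong to $A$, and not merely to $M(A)$. The identity therefore passes to a subnet $\nu^{\star k_i}\to\mu$. By Cauchy--Schwarz,
$$0<|\mu(a)|^2\le\|\mu\|\,\mu(a^*a)=\|\mu\|\,|\mu(a)|^2,$$
so $\|\mu\|=1$. Lemma \ref{strong} now shows that $V^{k_i}\to V_\mu$ and $V^{*k_i}\to V_\mu^*$ strongly. Hence $V_\mu$ is unitary.
\end{proof}

\begin{theorem}\label{dich}
Either $\nu^{\star k}\to0$, or $\cL_\nu$ is a compact abelian group of states under convolution. In the second case, if $\phi_\nu$ is the identity of $\cL_\nu$, then $\nu\star\phi_\nu=\phi_\nu\star\nu$ generates a dense subgroup of $\cL_\nu$, and
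$$\nu^{\star k}-(\nu\star\phi_\nu)^{\star k}\to0.$$
\end{theorem}
\begin{proof}
Suppose that $\nu^{\star k}\not\to0$, so that $\cL_\nu\setminus\{0\}$ is non-empty and $H_u\ne0$. On the unitary group of $H_u$ the weak and strong topologies agree, and they make it a topological group. In this group, let $C$ be the closure of $\{V^k:k\in\mathbb Z\}$, and let $C_\infty\subset C$ be the set of cluster points of $(V^k)_{k\ge1}$.

By (\ref{homeo}), (\ref{block}) and Proposition \ref{mass}, $\mu\mapsto V_\mu$ is a homeomorphism of $\cL_\nu\setminus\{0\}$ onto $C_\infty$. In particular $C_\infty$ is non-empty. It is also closed, and invariant under multiplication by $V$ and $V^{-1}$. It is therefore invariant under multiplication by $C$, and so $C_\infty=C$.

The group $C$ is thus homeomorphic to an open subset of the compact Hausdorff space $\cL_\nu$, and so it is locally compact. As $1\in C_\infty$, every neighbourhood of $1$ contains $V^k$ for infinitely many $k$. This rules out the first alternative of Theorem \ref{Weil}, and $C$ is compact.

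It follows that every weak cluster point of $(V^k)$ lies in $C$, so $0\notin\cL_\nu$. By (\ref{homeo}) and (\ref{block}), $\mu\mapsto V_\mu$ is an isomorphism of $(\cL_\nu,\star)$ onto the compact abelian group $C$. The identity satisfies $\wh{\phi_\nu}(W)=1\oplus0$. Hence $\nu\star\phi_\nu$ and $\phi_\nu\star\nu$ both have transform $V\oplus0$, and equal the element of $\cL_\nu$ corresponding to $V$. Finally $X^k-(V^k\oplus0)\to0$ weakly, by Theorem \ref{Foguel}.
\end{proof}

\begin{proposition}\label{dual}
Suppose that $\nu^{\star k}\not\to0$, and let $m$ be the Haar probability of $\cL_\nu$.
\begin{enumerate}
\item[i.] The map $\chi\mapsto\chi(\nu\star\phi_\nu)$ is an isomorphism of the dual group of $\cL_\nu$ onto the set of eigenvalues of $X$ of modulus one.
\item[ii.] The average $\psi_\nu=\int\mu\,dm(\mu)$ is an idempotent state, and $\wh{\psi_\nu}(W)$ is the projection onto $\ker(1-X)$.
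\end{enumerate}
\end{proposition}
\begin{proof}
The map in i.\ is an injective homomorphism into $\T$, because $\nu\star\phi_\nu$ is a topological generator. Put $\psi_\chi=\int\overline{\chi(\mu)}\,\mu\,dm(\mu)$. Then $\wh{\psi_\chi}(W)$ is the projection onto the $\chi$-isotypic subspace of the representation $\mu\mapsto V_\mu$, and these subspaces have direct sum $H_u$. An eigenvector of $X$ with eigenvalue $\lambda\in\T$ is an eigenvector of $X^*$ with eigenvalue $\bar\lambda$, and so lies in $H_u$. Therefore $\wh{\psi_\chi}(W)$ is the projection onto $\ker(X-\chi(\nu\star\phi_\nu))$, and $X$ has no other eigenvalues in $\T$.

To finish i., it must be shown that $\psi_\chi\neq0$. Let $D\subset A$ be the $*$-algebra generated by the $W_{\eta,\xi}$ with $\xi,\eta\in H_u$. By Proposition \ref{mass} and Lemma \ref{mult}, every $\mu\in\cL_\nu$ is multiplicative on $D$. So the functions $\mu\mapsto\mu(a)$, $a\in D$, form a $*$-subalgebra of $C(\cL_\nu)$. By (\ref{block}) it separates points and vanishes nowhere, so it is dense. Hence the non-zero measure $\overline\chi\,m$ does not annihilate it, and $\psi_\chi\ne0$.

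For $\chi=1$, this shows that $\psi_\nu$ is a non-zero positive idempotent. Then $\|\psi_\nu\|=\|\psi_\nu\|^2$, and $\psi_\nu$ is a state.
\end{proof}

\section{Irreducibility}

\subsection{Escape of Mass}
\begin{theorem}\label{escape}
For $\nu\in M_p(\G)$ the following are equivalent:
\begin{enumerate}
\item[i.] $\nu^{\star k}\not\to0$;
\item[ii.] the Ces\`aro means $\frac1n\sum_{k=1}^n\nu^{\star k}$ do not tend to $0$;
\item[iii.] $\nu$ is supported on a compact quasi-subgroup.
\end{enumerate}
In this case the means tend to $\psi_\nu$. Moreover $\psi_\nu$ is the smallest compact quasi-subgroup supporting $\nu$: it supports $\nu$, and is supported on every other that does.
\end{theorem}
\begin{proof}
Assume i. By Proposition \ref{dual} ii., $\nu\star\psi_\nu=\psi_\nu$. The Ces\`aro means of $X^k$ tend to $\wh{\psi_\nu}(W)$ by von Neumann's ergodic theorem. This gives ii.\ and iii. That ii.\ implies i.\ is clear.

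If $\nu$ is supported on $\phi$, the range of $\wh\phi(W)$ is a non-zero subspace of $\ker(1-X)$. So $X^k\not\to0$ weakly, which is i., and $\psi_\nu\star\phi=\phi$.
\end{proof}

\subsection{Irreducibility Criterion}
\begin{definition}
A state $\nu$ is \emph{irreducible} if $\Lambda(a)=0$ for every positive $a\in A$ such that $\nu^{\star k}(a)=0$ for all $k\geq1$.
\end{definition}
For finite and discrete quantum groups this is the notion used in \cite{Mc} and \cite{Ka1}. It is implied by the non-degeneracy of \cite{KNR}, which asks for $a=0$.

Denote by $\cG_\nu$ the set of group-like unitaries $u$ with $|\nu(u)|=1$. By Lemma \ref{mult} it is a group, and $\nu:\cG_\nu\to\T$ is a homomorphism. That fixed points of non-degenerate contractive functionals give rise to group-like unitaries was shown in \cite[Section 2]{NSSS}; part ii.\ below is a version of this for representations.

\begin{lemma}\label{eigen}
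Let $\nu$ be irreducible, let $U$ be a representation, and put $Y=\wh\nu(U)$.
\begin{enumerate}
\item[i.] Suppose that $\langle\eta,Y^k\xi\rangle=0$ for all $k\geq1$. If $\|Y^k\xi\|=\|\xi\|$ for all $k$, or $\|Y^{*k}\eta\|=\|\eta\|$ for all $k$, then $U_{\eta,\xi}=0$.
\item[ii.] If $Y\xi=\lambda\xi$, with $\|\xi\|=1$ and $\lambda\in\T$, then $\mathbb C\xi$ is a subrepresentation. It is given by $u=U_{\xi,\xi}\in\cG_\nu$, and $\nu(u)=\lambda$.
\item[iii.] The homomorphism $\nu:\cG_\nu\to\T$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
i. Put $a=U_{\eta,\xi}$. In the first case Lemma \ref{mult} gives $\nu^{\star k}(a^*a)=|\nu^{\star k}(a)|^2=0$ for all $k\geq 1$. For a positive contraction $e\in A$, the element $a^*ea\in A$ lies between $0$ and $a^*a$, so $\Lambda(a^*ea)=0$. Letting $e$ run through an approximate unit gives $\Lambda(a)=0$, and $a=0$ by (\ref{inj}). In the second case use $aa^*$.

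ii. Here $Y^*\xi=\bar\lambda\xi$, so i.\ gives $U_{\eta,\xi}=0=U_{\xi,\eta}$ for all $\eta\perp\xi$. Thus $U$ commutes with the projection onto $\mathbb C\xi$.

iii. If $\nu(u)=1$, apply i.\ to $U=u\oplus1$, $\xi=(1,1)$ and $\eta=(1,-1)$, to get $u-1=0$.
\end{proof}

\begin{theorem}\label{irr}
If $\G$ is not compact and $\nu$ is irreducible, then $\nu^{\star k}\to0$. If $\G$ is compact, then $\nu$ is irreducible if and only if it is not supported on a proper quasi-subgroup.
\end{theorem}
\begin{proof}
Let $\nu$ be irreducible and supported on $\phi$. Every unit vector $\xi$ in the range of $\wh\phi(W)$ is fixed by $X$. By Lemma \ref{eigen} it spans a trivial subrepresentation of $W$. Hence $1=W_{\xi,\xi}\in A$, and $\G$ is compact. Furthermore $\wh h(W)\xi=\xi$ for all such $\xi$, so $\phi=h\star\phi=h$. With Theorem \ref{escape}, this proves the first statement and half of the second.

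Now let $\G$ be compact and $\nu$ not supported on a proper quasi-subgroup. As $\nu^{\star k}(1)=1$, Theorem \ref{escape} applies, and the Ces\`aro means tend to $\psi_\nu=h$. A positive $a$ annihilated by every $\nu^{\star k}$ thus has $h(a)=0$, and $\Lambda(a)=0$ by (R3).
\end{proof}

\section{Periodicity}
A walk that keeps its mass may still fail to converge. In general the obstruction is a coset, and for irreducible walks it is a group-like unitary.

\begin{proposition}\label{coset}
Suppose that $\nu^{\star k}\not\to0$. Then $(\nu^{\star k})$ converges if and only if $\nu$ is not supported on a non-trivial coset of a compact quasi-subgroup.
\end{proposition}
\begin{proof}
If the sequence does not converge, the group $\cL_\nu$ is non-trivial. Its generator $\nu\star\phi_\nu$ is then a non-trivial coset of $\phi_\nu$, and $\nu$ is supported on it.

Conversely, suppose that the sequence converges, and that $\nu\star\phi=\mu$ is a coset of some $\phi$. Put $E=\wh\phi(W)$. Then $XE=\wh\mu(W)=E\wh\mu(W)E$, so $X$ preserves the range of $E$. It is isometric there, because $\wh{\mu'}(W)XE=E$ and $\wh{\mu'}(W)$ is a contraction. The limit of the walk is a state, so $X^k$ converges strongly by Lemma \ref{strong}. For $\xi$ in the range of $E$,
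$$\|X\xi-\xi\|=\|X^{k+1}\xi-X^k\xi\|\to0.$$
Thus $XE=E$, that is $\mu=\phi$.
\end{proof}

\begin{proposition}\label{period}
Let $\G$ be compact and $\nu$ irreducible. Every $\mu\in\cL_\nu$ vanishes on the coefficients of each irreducible representation not in $\cG_\nu$. Restriction to $\cG_\nu$ is an isomorphism of $\cL_\nu$ onto the dual of the discrete abelian group $\cG_\nu$.
\end{proposition}
\begin{proof}
Let $U$ be irreducible and not in $\cG_\nu$. By Lemma \ref{eigen} ii., the contractive matrix $\wh\nu(U)$ has no eigenvalue in $\T$, so its powers tend to zero. This proves the first claim, and by (R3) restriction is injective.

The restriction of $\nu^{\star k}$ to $\cG_\nu$ is $\gamma^k$, where $\gamma=\nu|_{\cG_\nu}$. More generally, restriction turns convolution into the pointwise product. By Lemma \ref{eigen} iii.\ the character $\gamma$ is injective, so it generates a dense subgroup of the compact dual group. The set of cluster points of $(\gamma^k)_{k\geq1}$ is non-empty, closed and invariant under $\gamma^{\pm1}$, so it is the whole dual group. By weak$^*$ compactness, each such cluster point is the restriction of an element of $\cL_\nu$.
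\end{proof}

\subsection{Ergodic Theorem}
The preceding results combine as follows.

\begin{theorem}(The Ergodic Theorem for Random Walks on Locally Compact Quantum Groups)\label{Erg}
Let $\G$ be a locally compact quantum group and $\nu\in M_p(\G)$.
\begin{enumerate}
\item[i.] If $\nu$ is not supported on a compact quasi-subgroup, then $\nu^{\star k}\to0$.
\item[ii.] Otherwise, the cluster points of $(\nu^{\star k})$ form a compact monothetic group of states, dual to the group of eigenvalues of modulus one of $\wh\nu(W)$. The sequence converges if and only if $\nu$ is not supported on a non-trivial coset of a compact quasi-subgroup. The limit is then the smallest compact quasi-subgroup supporting $\nu$.
\item[iii.] If $\G$ is compact, the walk is ergodic if and only if $\nu$ is not supported on a proper quasi-subgroup, and $|\nu(u)|<1$ for every group-like unitary $u\neq1$.
\end{enumerate}
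\end{theorem}
\begin{proof}
Parts i.\ and ii.\ follow from Theorems \ref{dich} and \ref{escape} and Propositions \ref{dual} and \ref{coset}.

Suppose that the walk is ergodic. If $\nu$ is supported on $\phi$, then $\nu^{\star k}\star\phi=\phi$ for all $k$, and passing to the limit using (\ref{homeo}) gives $\phi=h\star\phi=h$. For a group-like unitary $u\ne1$ one has $\nu(u)^k=\nu^{\star k}(u)\to h(u)=0$, so $|\nu(u)|<1$.

Conversely, under the two conditions, $\nu$ is irreducible by Theorem \ref{irr}, and $\cG_\nu=\{1\}$. By Proposition \ref{period}, every cluster point is a state vanishing on the coefficients of all non-trivial irreducible representations. By (R3) it equals $h$.
\end{proof}

\begin{corollary}
If a compact quantum group has no non-trivial one-dimensional representation, then a random walk on it is ergodic if and only if it is irreducible $\bullet$
\end{corollary}
This applies to $SU_q(2)$, to $O_N^+$ for $N\geq2$, and to $S_N^+$ for $N\ge4$.

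\subsection{Discussion}
A group-like unitary is the quantum analogue of a homomorphism $G\to\T$, and $|\nu(u)|=1$ says that $\nu$ is concentrated on a single fibre. So although quasi-subgroups are needed to describe reducibility, the periodicity of an irreducible walk always comes from a classical abelian quotient. In particular the formula put forward as a possible conjecture in the Discussion of \cite{Mc} is true.

\begin{corollary}
Let $\nu$ be irreducible on a finite quantum group. Let $\{p_j\}_{j\in\mathbb Z_d}$ be projections with sum $1$, such that $T_\nu(p_j)=p_{j-1}$ and $\varepsilon(p_0)=1$. Then
$$\Delta(p_j)=\sum_{l\in\mathbb Z_d}p_{j-l}\otimes p_l.$$
\end{corollary}
\begin{proof}
Let $\zeta=e^{2\pi i/d}$ and $v=\sum_j\zeta^jp_j$, so that $T_\nu(v)=\zeta v$ and $\varepsilon(v)=1$. By (\ref{action}), $T_\nu$ preserves the coefficient space of each irreducible $U$, and its eigenvalues there are those of $\wh\nu(U)$. By Lemma \ref{eigen}, the $\zeta$-eigenspace of $T_\nu$ is therefore spanned by a single $u\in\cG_\nu$. As $\varepsilon(u)=1$, it follows that $v=u$ is group-like. Now apply $\Delta$ to $p_j=\frac1d\sum_{n\in\mathbb Z_d}\zeta^{-jn}v^n$.
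\end{proof}

\section{Stronger Forms of Convergence}
A state $\nu$ is \emph{spread out} if $\omega\le\nu^{\star r}$ for some $r\geq1$ and some non-zero positive $\omega\in L^1(\G)$. On a discrete quantum group every state is spread out.

\subsection{Concentration Functions}\label{conc}
The concentration function problem of Hofmann and Mukherjea \cite{HM} asks whether $\|T_\nu^k(f)\|\to0$ for all $f\in C_0(G)$, when $\nu$ is irreducible and $G$ is not compact. It was settled for groups by Jaworski, Rosenblatt and Willis \cite{JRW}. Kalantar solved it for duals of groups \cite{Ka2} and for discrete quantum groups \cite{Ka1}. He remarks in \cite{Ka1} that the latter proof extends to spread-out states, provided that $L^\infty(\G)$ has a non-zero central abelian projection. The next theorem removes that proviso and treats all representations; for the classical question of strong convergence see \cite{DL}.

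The proof uses the theorem of Katznelson and Tzafriri \cite{KT}: a contraction $S$ with $\sigma(S)\cap\T\subset\{1\}$ satisfies $\|S^k(1-S)\|\to0$.

\begin{theorem}\label{concthm}
Let $\nu$ be irreducible and spread out. Then $\cG_\nu$ is cyclic of finite order $d$. For every representation $U$, the operators $\wh\nu(U)^{dk}$ and their adjoints converge strongly to the projection onto the closed span of the subrepresentations of $U$ that belong to $\cG_\nu$. If $\G$ is not compact, then
$$\|T_\nu^k(a)\|\to0\qquad(a\in A).$$
\end{theorem}
\begin{proof}
Let $t=(\nu\otimes\id)\mathbb V\in M(B)$, and let $\kappa:M(B)\to M(B)/B$ be the quotient map. By (R2), $(\omega\otimes\id)\mathbb V\in B$, so
$$\|\kappa(t)^r\|\le\|\nu^{\star r}-\omega\|=1-\|\omega\|<1.$$
Hence $\|\kappa(t)^k\|\to0$.

\emph{Step 1.} Let $f$ be a state on $M(B)$ with $f(t^{*k}t^k)=1$ for all $k$, and let $(\rho,K,\xi)$ be its GNS triple. The subspace $K_0=\overline{\rho(B)K}$ reduces $\rho$, and on $K_0^\perp$ the representation factors through $\kappa$. If $\xi_0$ is the component of $\xi$ in $K_0$, then
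$$1=\|\rho(t)^k\xi\|^2\le\|\xi_0\|^2+\|\kappa(t)^k\|^2\to\|\xi_0\|^2.$$
So $\xi\in K_0$, and $\rho|_B$ is non-degenerate. Thus $U=(\id\otimes\rho)\mathbb V$ is a representation of $\G$ with $\wh\nu(U)=\rho(t)$.

\emph{Step 2.} Put $\Sigma=\sigma(t)\cap\T$. For $\lambda\in\Sigma$ there is a state $f_\lambda$ on $M(B)$ with $f_\lambda(t)=\lambda$, because the numerical range contains the spectrum. As $\|t\|\le1$, its GNS vector satisfies $\rho(t)\xi=\lambda\xi$. By Step 1 and Lemma \ref{eigen} ii., $\lambda\in\nu(\cG_\nu)$. Conversely, by (R2) each $u\in\cG_\nu$ gives a character of $M(B)$ taking the value $\nu(u)$ at $t$. So $\Sigma=\nu(\cG_\nu)$, and this is a closed subgroup of $\T$.

\emph{Step 3.} Suppose that $\Sigma=\T$. Let $f$ be a weak$^*$ cluster point of the states $\frac1n\sum_{\lambda^n=1}f_\lambda$ as $n\to\infty$. Then $f(t^{*k}t^k)=1$ and $f(t^k)=0$ for all $k\ge1$. Step 1 provides a representation $U$ and a unit vector $\xi$ to which Lemma \ref{eigen} i.\ applies with $\eta=\xi$. So $U_{\xi,\xi}=0$, which contradicts $\varepsilon(U_{\xi,\xi})=1$. Hence $\Sigma$ is the group of $d$th roots of unity for some $d$, and $\cG_\nu\cong\Sigma$ by Lemma \ref{eigen} iii.

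\emph{Step 4.} Now $\sigma(t^d)\cap\T=\{1\}$, so $\|t^{dk}(1-t^d)\|\to0$. For any representation $U$, the operator $S=\wh\nu(U)^d$ is the image of $t^d$ under a $*$-homomorphism, so $\|S^k(1-S)\|\to0$. The ranges of $1-S$ and $1-S^*$ are both dense in $\ker(1-S)^\perp$. Therefore $S^k$ and $S^{*k}$ converge strongly to the projection onto
$$\ker(1-S)=\bigoplus_{\lambda^d=1}\ker(\wh\nu(U)-\lambda).$$
By Lemma \ref{eigen} ii., this is the subspace in the statement.

If $\G$ is not compact, $X^k\to0$ weakly by Theorem \ref{irr}. So for $U=W$ the limiting projection is zero, and $X^{*k}\to0$ strongly. By (\ref{action}),
$$\|T_\nu^k(W_{\eta,\xi})\|\le\|X^{*k}\eta\|\,\|\xi\|\to0,$$
and (R1) completes the proof.
\end{proof}

Whether the last conclusion holds for irreducible states that are not spread out is left open here. The classical proof in \cite{JRW} depends on the structure theory of totally disconnected groups.

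\subsection{Total Variation}\label{tv}
The following extends a theorem of Bhattacharya \cite{Bh} for compact groups, by a similar splitting argument.

\begin{theorem}
Let $\G$ be compact. Then $\|\nu^{\star k}-h\|\to0$ if and only if $\nu$ is spread out and satisfies the conditions of Theorem \ref{Erg} iii. The convergence is then exponentially fast.
\end{theorem}
\begin{proof}
Let $z\in A^{**}$ be the central projection with $zA^{**}\cong L^\infty(\G)$, so that $h(z)=1$. If the norms tend to zero, the walk is ergodic and $\nu^{\star r}(z)>0$ for some $r$. Then $\omega=\nu^{\star r}(z\,\cdot)$ shows that $\nu$ is spread out.

Conversely, let the walk be ergodic, with $0\neq\omega\le\nu^{\star r}$ as in the definition. Consider first $\omega'=h(b^*\cdot)$, where $b$ is a linear combination of coefficients of irreducible representations. By (R3), the functionals $(\nu^{\star k}-h)\star\omega'$ vanish on the coefficients of all irreducibles outside a fixed finite set, and so lie in a finite-dimensional space. They tend to zero on every coefficient, and hence in norm. Such $\omega'$ are dense in $L^1(\G)$, as $h$ is faithful on $L^\infty(\G)$. Therefore $\|(\nu^{\star k}-h)\star\omega\|\to0$.

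Put $c=\limsup\|\nu^{\star k}-h\|$. The identity
$$\nu^{\star(k+r)}-h=(\nu^{\star k}-h)\star\omega+(\nu^{\star k}-h)\star(\nu^{\star r}-\omega)$$
gives $c\le(1-\|\omega\|)c$, so $c=0$. Finally $\nu^{\star k}-h=(\nu-h)^{\star k}$, so the norms are submultiplicative and the decay is exponential.
\end{proof}

\subsection{Finite Quantum Groups}\label{fin}
On a finite quantum group, ergodicity can be read off from one convolution power. The proof adapts the familiar count of product sets in a finite group.

Let $N=\dim A$. Two standard facts are used \cite{KP,VD}. First, $h$ is the normalised trace of the regular representation of the algebra $A$, so $Nh(p)$ is an integer for every projection $p$. Second (Plancherel), $f\mapsto h(f\,\cdot)$ is a multiple of a unitary from $L^2(\G)$ onto the $L^2$-space of the tracial Haar state of the $\mathrm C^*$-algebra $(A^*,\star)$.

\begin{theorem}
A random walk $\nu$ on a finite quantum group with $\dim A=N\geq2$ is ergodic if and only if $\nu^{\star(N-1)}$ is faithful. For no $N$ can the exponent be lowered.
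\end{theorem}
\begin{proof}
If $\nu^{\star(N-1)}$ is faithful, then $\nu$ is irreducible. Any $u\in\cG_\nu$ has $|\nu^{\star(N-1)}(u)|=1$, so it is a scalar by faithfulness, and $u=1$. Theorems \ref{irr} and \ref{Erg} give ergodicity.

For the converse, identify functionals with their densities. Let $L,R:A\to A$ be left and right convolution by $\nu$. These maps are positive, unital and $h$-preserving. By Plancherel they are contractions on $L^2(\G)$, and $L$ commutes with both $R$ and $R^*$.

Let $p_k$ be the support projection of $\nu^{\star k}$, $k\ge0$. The density of $\nu^{\star k}$ lies between two positive multiples of $p_k$, so $Lp_k$ and $Rp_k$ are positive contractions with support $p_{k+1}$. Hence $h(p_k)\le h(p_{k+1})$, and equality forces $Lp_k=Rp_k=p_{k+1}$.

Suppose that equality holds. Then $\|Rp_k\|_2=\|p_k\|_2$, so $R^*Rp_k=p_k$. Applying $L$ gives $R^*Rp_{k+1}=p_{k+1}$. Thus $x=Rp_{k+1}$ satisfies $0\le x\le1$ and $h(x^2)=h(p_{k+1})=h(x)$. It is therefore a projection, so $x=p_{k+2}$ and $h(p_{k+2})=h(p_{k+1})$.

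The integers $Nh(p_k)$ thus start at a value at least $1$, and increase strictly until they become constant. If the walk is ergodic, then $p_k=1$ for large $k$, so the constant is $N$. It is reached by $k=N-1$.

On $\mathbb Z_N$, the ergodic walk $\nu=\frac12(\delta_0+\delta_1)$ has $\nu^{\star k}$ faithful only for $k\geq N-1$.
\end{proof}

\end{document}
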